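# New universality classes of the many-body localization transition with correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the avalanche-driven many-body localization (MBL) transition with correlated Gaussian disorder, using the renormalization group (RG) of Morningstar and Huse. We map this RG exactly to a monotone growth process and analyze it without assumptions on the flow. An MBL phase exists if and only if the disorder amplitudes per octave of wavelength are summable. For covariance $(\log r)^{-a}$, the chain is therefore thermal at every disorder strength when $a\le1$. For $a>1$ we exhibit a continuous family of universality classes, with $\log\xi\asymp\delta^{-2/(a-1)}$ and a critical point strictly away from the avalanche threshold. For covariance $r^{-\alpha}$ we prove that the critical point stays at the threshold, and we find the exact stretching exponent of thermal inclusions throughout the MBL phase.

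## I. Introduction

A strongly disordered chain can fail to thermalize [1]. The leading known instability of this MBL phase is the quantum avalanche, in which a rare thermal region absorbs its surroundings [2,3]. Because the avalanche acts on scales beyond exact diagonalization, the asymptotic transition has mostly been studied through RG schemes for thermal (T) and insulating (I) blocks. Early schemes suggested Kosterlitz–Thouless (KT) scaling [4].

Morningstar and Huse (MH) let the decay length $\zeta$ of the insulator renormalize [5]. Morningstar, Huse and Imbrie (MHI) analyzed this RG for uncorrelated disorder, treating $x=\zeta^{-1}-1$ as spatially uniform [6]. They found that the critical point lies at the avalanche threshold $x=0$. At detuning $\delta$, their correlation length obeys $\log\xi\asymp\log\delta^{-1}\log\log\delta^{-1}$.

Correlations can destabilize a critical point, as the extensions of the Harris criterion show [7]. Their effect on small MBL chains has been studied numerically [8]. The closest work to ours is by Shi, Khemani, Vasseur and Gopalakrishnan [9], who argued that MHI scaling survives for every wandering exponent $w<1$. For positive correlations, their argument takes the critical point to be at $x=0$ and uses three assumptions about the flow. It gives the stretching exponent of T-blocks as $\log(2-\eta)/\log x^{-1}$, with $\eta$ undetermined. They left open whether any correlated disorder changes the critical scaling.

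We show that some does, and we find the exact condition under which correlations remove the MBL phase altogether. For the power laws of Ref. [9], we prove that the critical point is at $x=0$ and determine the stretching exponent. We do not prove the MHI formula for $\xi$ in that case. All our statements concern the RG model rather than a microscopic Hamiltonian.

Several tools come from elsewhere. Monotonicity was postulated in Ref. [3] to show that the critical point is localized. Spanned intervals come from bootstrap percolation [10], and our absorbing intervals resemble maximal scoring segments [11]. Multiscale shifts of the level are standard in Gaussian percolation, where $a>1$ also appears as a sufficient condition [12]. There, however, the planar threshold is finite for every $a>0$. Our bound on the width of a front is in the spirit of tightness arguments for branching random walks [13].

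Section II defines the model and states the results. Sections III and IV treat logarithmic and power-law correlations, and Sec. V lists what remains open. The lemmas are proved in the appendices.

## II. Model Setup and Summary of Results

### A. Models of correlated disorder

A site $i\in\mathbb Z$ is a thermal *seed* if $\phi(i)\ge h$, so the level $h$ measures the disorder strength. We take
$$\phi=\sum_{k\ge0}\sigma_k\phi_k .$$
The $\phi_k$ are independent centered stationary Gaussian fields of unit variance, with covariances
$$\Gamma_k(r)=0\ \text{ for }|r|\ge2^k,\qquad \Gamma_k(r)\ge\max(0,\,1-2|r|/2^k).\tag{1}$$
A moving average of white noise over $2^k$ sites is an example. Any convex covariance decreasing to zero has this form: write it as a mixture of triangles and group them by octave.

The amplitudes $\sigma_k$ are positive, square summable, and nonincreasing from some octave on. All scales below are taken from that octave on. Put
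$$\Delta_k=\sum_{j>k}\sigma_j,\qquad V_k=\sum_{j>k}\sigma_j^2,\qquad \omega_k=\sigma_k+\sqrt{V_k}.$$
The covariance $\Gamma$ of $\phi$ satisfies $V_{k+1}/2\le\Gamma(2^k)\le V_k$. Two families are of special interest:

- **Power-law correlations:** $\sigma_k^2\asymp2^{-\alpha k}$ and $\Gamma(r)\asymp r^{-\alpha}$. For $\alpha<1$ the wandering exponent is $w=1-\alpha/2$.
- **Logarithmic correlations:** $\sigma_k^2\asymp k^{-a-1}$ and $\Gamma(r)\asymp(\log r)^{-a}$. These have $w=1$, but they are still mixing.

We call a positive nonincreasing sequence $(s_k)_{k\ge k_0}$ *$N$-slow* if it has a gauge $(\ell_k)$ with
$$\ell_k\ge2\log_2(k-k_0+N),\qquad 0\le\ell_{k+1}-\ell_k\le\tfrac14,\qquad s_{k+1}\ge s_ke^{-1/(N\ell_k)}.\tag{2}$$

### B. The MH RG as a closure

Fix a bare decay length $\frac12<\zeta<1$, and put $x_0=\zeta^{-1}-1$ and $\theta=1-\zeta$. Runs of seeds are T-blocks of length $l^T$. The other runs are I-blocks of length $l^I$ and deficit $d=x_0l^I$. At each step the block with the smallest $l^T$ or $d$ is decimated, with I-blocks first in a tie [5]:

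1. In a move $TIT\to T$, the three physical lengths add.
2. In a move $ITI\to I$, the lengths add and $d_{\rm new}=d_1-l^T+d_2$.

We omit the spatial averaging of $x$ used in Refs. [6,9], because slow variations of $x$ are part of what correlations produce.

For $X\subset\mathbb Z$ and a finite interval $J$, define the score $S_X(J)=|X\cap J|-\theta|J|$. An *end segment* of $J$ is an initial or final segment. Call $J$ *$X$-absorbing* if all its end segments have nonnegative score. Call $X$ *closed* if it contains all its absorbing intervals, and let ${\rm cl}(X)$ be the smallest closed superset of $X$. This closure increases with $X$. Given a set of seeds $A$, call $J$ *spanned* if ${\rm cl}(A\cap J)=J$.

Let $\rho_L(h)$ be the probability that the origin lies in a spanned interval of length at most $L$. Let $\rho=\lim_L\rho_L$ be the density of ${\rm cl}(A)$, and let $h_c=\sup\{h:\rho(h)=1\}$.

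**Lemma 1.**
(a) For finitely many seeds in an otherwise insulating line, the sites that ever belong to a T-block form ${\rm cl}(A)$. Each component of this set is spanned.
(b) Every end segment $J'$ of a spanned interval satisfies $|{\rm cl}(A\cap J')|\ge\theta|J'|$.
(c) Either $\rho(h)=1$, or $\rho(h)\le\theta$ and all components are finite. The second case holds at $h_c$ when $h_c<\infty$, and $\rho$ is right-continuous.

For $h\ge h_c$, the renormalized deficit per unit length is $x(h)=(\theta-\rho(h))/\zeta$. We write $\mathcal T$ for the component of ${\rm cl}(A)$ containing the origin.

The apparent critical point at scale $L=2^k$ is $h_L=\sup\{h:\rho_L(h)\ge\frac12\}\le h_c$. The correlation length $\xi(\delta)$ is the smallest such $L$ with $h_c-h_L\le\delta$.

### C. Summary of new results

**Theorem 1.** An MBL phase exists, meaning $h_c<\infty$, if and only if $\sum_k\sigma_k<\infty$. For logarithmic correlations this means $a>1$.

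**Theorem 2.** Let $\sum_k\sigma_k<\infty$, and let $L=2^k$ be large.

(a) If $\sigma_{k+1}/\sigma_k\to1$, then $h_c-h_L\ge c\Delta_k$.

(b) There is $N=N(\zeta)$ such that, if $(\sigma_k)_{k\ge0}$ is $N$-slow, then
$$h_c-h_L\asymp\Delta_k,\qquad x(h_c)\ge\tfrac35x_0 .$$

(c) Let $\sigma_k=(k+k_1)^{-(a+1)/2}$, with $a>1$ and $k_1$ large enough. Then
$$\log\xi\asymp\delta^{-2/(a-1)},$$
and at the critical point $L^{-C}\le P(|\mathcal T|\ge L)\le L^{-c}$.

**Theorem 3.** Let $\sigma_k^2\asymp2^{-\alpha k}$ with $\alpha>0$.

(a) The critical point has $x(h_c)=0$, and $(h_c-h_L)L^{\alpha/2}\to\infty$.

(b) For every $h>h_c$ we have $x=x(h)>0$ and $P(|\mathcal T|\ge L)=\exp(-L^{\epsilon+o(1)})$, where
$$\epsilon=\min\{\alpha,d_f(x)\},\qquad d_f(x)=\frac{\log2}{\log(2+1/x)}.$$

(c) If $\sigma_k=2^{-\alpha k/2}$ and $\alpha$ is small, then $h_c-h_L\asymp\alpha^{-1}L^{-\alpha/2}$ for $C/\alpha\le\log L\le e^{c/\alpha}$. The constants depend only on $\zeta$.

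Theorem 2(a) excludes MHI scaling for $\sigma_k^2\sim k^{-a-1}$, whatever the short-distance amplitudes. The Harris estimate $\delta^2\sim\Gamma(\xi)$ also fails, since it would give the exponent $2/a$. At $a=5$, Theorem 2(c) has the KT form.

Theorem 2(b) also covers $\sigma_k=\exp[-\kappa k/\log(k+3)]$ for small $\kappa$, using the gauge $2\log_2(k+N)$. Critical points with $x>0$ thus persist for covariances as small as $r^{-\Theta(1/\log\log r)}$. Theorem 3(a) shows that they do not persist for power laws.

## III. Instability against logarithmic correlations

We add the octaves one at a time. Let $\psi_k=\sum_{j\le k}\sigma_j\phi_j$, and let $P_{\psi,h}$ refer to the seeds $\{\psi\ge h\}$. Let $U_k$ be the union of the spanned intervals of length at most $2^k$. Let $E_k$ be the event that the origin lies in a spanned interval with length in $(2^{k-1},2^k]$. Define
$$r_k(h)=P_{\psi_k,h}(0\in U_k),\qquad \pi_k(h)=P_{\psi_k,h}(E_k).$$
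These events are increasing. Inside a box, adding a field $\chi$ therefore acts like lowering $h$ by an amount between $\min\chi$ and $\max\chi$. We use this comparison throughout.

### A. The thermal front advances

A region whose thermal density exceeds $\theta$ thermalizes completely at a slightly larger scale. New octaves raise the field on nearly half of the line. Since $\theta<\frac12$, that half is enough to thermalize the rest again, even at a slightly higher level. The gains accumulate from scale to scale.

Put $\theta_1=(\theta+\frac12)/2$, and define the *front* $b_k=\sup\{h:r_k(h)\ge\theta_1\}$. Let $\bar\Phi$ be the standard Gaussian tail.

**Lemma 2.** There are constants $m,n_0,C$ and $c_0\in(0,1]$, depending only on $\zeta$, such that:

(a) $b_k\ge b_j+c_0\sum_{j<i\le k}\sigma_i-C\sigma_j$ whenever $k\ge j+n_0$.

(b) $h_{2^k}-C\omega_k\le b_k\le h_{2^{k+m}}+C\omega_k$.

(c) For $y\ge0$, the field $\phi-\psi_k$ is at least $y$ throughout $|i|\le2^{k+m}$ with probability at least
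$$Q_k(y)=\tfrac12\bar\Phi\Big(2(y+C\omega_k)/\sqrt{V_{k+m+1}}\Big).$$
Moreover, $P_{\phi,h}(|\mathcal T|\ge2^k)\ge\frac12Q_k((h-b_k)_+)$.

Since $\omega_k\to0$, parts (a) and (b) give
$$h_c\ge\limsup_j b_j\ge h_{2^k}+c_0\Delta_k-C\omega_k.\tag{3}$$
If $\sum\sigma_k=\infty$, then $h_c=\infty$, which is half of Theorem 1. If $\sigma_{k+1}/\sigma_k\to1$, then $\sigma_k=o(\Delta_k)$. Since $V_k\le\sigma_k\Delta_k$, we get $\omega_k=o(\Delta_k)$, which proves Theorem 2(a).

### B. A barrier confines the front

By Lemma 1(b), a long spanned interval needs two separate dense regions, one at each end. Far ahead of the front its probability is therefore a square. This keeps the front from outrunning the noise.

Fix $\gamma\in(0,\theta/4)$, $v\in(0,1]$, and an $N$-slow sequence $s_k\ge\sigma_k$ for $k\ge k_0$. Put $\lambda_k=v/s_k$. Choose $u_{k_0}$ with $r_{k_0}(u_{k_0})\le\theta-4\gamma$. For $k>k_0$, let the *barrier* $u_k$ be the smallest number, not below $u_{k-1}+vs_k$, such that
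$$\pi_k(h)\le2^{-\ell_k}+e^{-\lambda_k(h-u_k)}\quad\text{for all }h.\tag{4}$$
It is finite because $\pi_k$ has a Gaussian tail.

**Lemma 3.** There is $C=C(\zeta,\gamma,v)$ such that the following hold once $N\ge N(\zeta,\gamma,v)$.

(a) $r_k(u_k+Cs_k)\le\theta-3\gamma$ for all $k\ge k_0$.

(b) For $k\ge k_0+2\ell_{k_0}+3$ we have $u_k\le u_{k-1}+Cs_k$. If also $\pi_k(h')\le1/C$, then $u_k\le\max(h',u_{k-1}+vs_k)$.

(c) If $\sum s_k<\infty$, then $u_\infty=\lim u_k$ is finite and $\rho(u_\infty)\le\theta-3\gamma$, so $h_c\le u_\infty$. Also $P_{\phi,u_\infty}(E_j)\le C2^{-\ell_j}$ for $j>k_0$.

**Lemma 4.** Let $\ell\ge2\log_2(8N)$ and $\ell_k=\ell+(k-k_0)/2N$. Set $s_{k_0}=\sigma_{k_0}$ and $s_{k+1}=\max(\sigma_{k+1},s_ke^{-1/(N\ell_k)})$. This sequence is $N$-slow, and $\sum_{k\ge k_0}s_k\le3N\ell\sigma_{k_0}+3\Delta_{k_0}$.

Lemmas 3(c) and 4 complete the proof of Theorem 1.

### C. The front stays sharp

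Below the front the chain is thermal, and above the barrier it is localized. To find the critical scaling we must close the gap between them.

The barrier moves quickly only at scales where large blocks are common. Each such scale adds thermal density, and only a bounded amount can be added before the chain thermalizes. Such scales must therefore be rare.

**Lemma 5.** For each $n\ge2$ there is $Y_n$ such that, for all $k$,
$$\sum_{k<j\le k+n}\pi_j(b_{k+n}+Y_n\sigma_k)\le C\log n .$$

**Lemma 6.** Take $k_0=0$, $\gamma=\theta/5$, $v=c_0/8$ and $r_0(u_0)=\theta/5$. Suppose $s_k=\sigma_k$ for $k\le K$, where $K\le\infty$. If $N\ge N(\zeta)$, then $u_k\le b_k+C(\zeta)\sigma_k$ for $N\ell_0\le k\le K$.

*Proof of Theorem 2(b).* Apply Lemma 6 with $s=\sigma$. Then $u_\infty\le\limsup b_k\le h_c\le u_\infty$, so $h_c=u_\infty$. Lemma 3(c) gives $\rho(h_c)\le2\theta/5$, which is the bound on $x(h_c)$. Lemma 3(b) gives
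$$h_c-b_k\le u_\infty-u_k+C\sigma_k\le C\Delta_k.\tag{5}$$
By slowness, $\omega_k\le C\Delta_k\le C'\Delta_{k+m}$. Lemma 2(b) now gives the upper bound on $h_c-h_L$, and Theorem 2(a) gives the lower bound. ∎

*Proof of Theorem 2(c).* For large $k_1$, the gauge $\ell_k=2(k+k_1)/((a+1)N)$ satisfies (2). The scaling of $\xi$ follows from $\Delta_k\asymp k^{-(a-1)/2}$. Summing Lemma 3(c) over $j\ge k$ gives the upper bound on the tail. The lower bound follows from Lemma 2(c), Eq. (5) and $\Delta_k^2/V_{k+m+1}\asymp k$. ∎

## IV. Stability against power-law correlations

For power laws, the distance $\Delta_k$ that noise can still push the front is comparable to a typical long-wavelength fluctuation. A front driven by noise alone would then create large blocks with finite probability at every scale. This is incompatible with a localized critical point.

### A. The critical point stays at the avalanche threshold

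Here $\omega_k\asymp\sqrt{V_{k+m+1}}\asymp2^{-\alpha k/2}$. All blocks are finite at $h_c$, so Lemma 2(c) forces $Q_k((h_c-b_k)_+)\to0$. Hence $(h_c-b_k)2^{\alpha k/2}\to\infty$, and Lemma 2(b) transfers this to $h_L$.

Now suppose $\rho(h_c)=\theta-6\gamma$ with $\gamma>0$. Take $v=1$ and $N$ as in Lemma 3. Use the sequence of Lemma 4, with $\ell$ fixed and $k_0$ large. Put $h=h_c-z\sigma_{k_0}$ with $z>0$ fixed.

For $k_0\le j\le k_0+2\ell+3$, we have $Q_j(z\sigma_{k_0})\ge p>0$, with $p$ independent of $k_0$. An increasing event $F$ depending on $|i|\le2^{j+m}$ thus satisfies $P_{\psi_j,h}(F)\le P_{\phi,h_c}(F)/p$.

The right side vanishes as $k_0\to\infty$ for $F=E_j$. By the ergodic theorem, it also vanishes for the event that $U_{k_0}$ fills a fraction $\theta-5\gamma$ of $[1,2^{k_0}]$. For large $k_0$ we therefore have $r_{k_0}(h)\le\theta-4\gamma$ and $\pi_j(h)\le2^{-\ell_j}$ in this range of $j$.

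We may take $u_{k_0}=h$, and then $u_j=u_{j-1}+s_j$ in the same range. Lemmas 3 and 4 give
$$h_c\le h+C\sum_k s_k\le h_c-(z-C')\sigma_{k_0},$$
with $C'$ independent of $z$. Choosing $z>C'$ gives a contradiction, which proves Theorem 3(a).

### B. The stretching exponent

A large block can arise from a coherent shift of the field or from a fractal set of seeds. This competition was described heuristically in Ref. [9], and the dimension $d_f$ is that of Ref. [5]. Here we prove the two lower bounds. Appendix D shows that no other mechanism does better.

First, $x(h)>0$ for $h>h_c$. The event $0\notin{\rm cl}(A)$ at level $h$ has positive probability and is unaffected by moving $\phi(0)$ within $(-\infty,h)$. Resampling the white-noise variable $\phi_0(0)$ shows that it also occurs with $\phi(0)\ge h_c$. Hence $\rho(h)<\rho(h_c)\le\theta$.

For the coherent shift, the $b_k$ are bounded by Lemma 2(a,b). Lemma 2(c) then gives $P(|\mathcal T|\ge L)\ge e^{-CL^\alpha}$.

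For the fractal, let $p(l)=P([1,l]\subset{\rm cl}(A))>0$, and fix $x'>x$. By the ergodic theorem, with probability tending to one, every end segment of an interval of length $g=\lfloor l/x'\rfloor$ has $S_{{\rm cl}(A)}\ge-\zeta l$. If such an interval is flanked by two thermal intervals of length $l$, their union is absorbing.

All three events are increasing, and Gaussian variables with nonnegative covariances are positively associated [14]. Thus $p(2l+g)\ge p(l)^2/2$ for large $l$. Iterating and letting $x'\downarrow x$ gives $p(L)\ge\exp(-L^{d_f(x)+o(1)})$.

### C. A long crossover

Let $\sigma_k=2^{-\alpha k/2}$, and take $N$ from Lemma 6. Put $\ell=2/(N\alpha\ln2)$ and $K=\lfloor2^{\ell/2}\rfloor-N$. Up to scale $K$, the sequence $\sigma$ satisfies (2) with constant gauge $\ell$. Continue it beyond $K$ by Lemma 4. For small $\alpha$ we have $K\ge7N$, and the whole sequence is $N$-slow from $0$.

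Since $N\ell\sigma_K\asymp\Delta_K$, Lemmas 3 and 6 give $h_c-b_k\le C\Delta_k$ for $N\ell\le k\le K$. Also $\Delta_k\asymp\sigma_k/\alpha$, while $\omega_k\asymp\sigma_k/\sqrt\alpha$. Lemma 2(b) and Eq. (3) now prove Theorem 3(c).

## V. Discussion

The relevant measure of correlated disorder at this transition is the sum $\Delta_k$ of amplitudes, rather than the standard deviation $\sqrt{V_k}$. The reason is that the avalanche retains favorable fluctuations from every scale.

For power laws, our results support the picture of Ref. [9]. The critical point is at $x=0$, and near it $\epsilon=d_f$, which fixes their constant at $\eta=0$. Two qualifications are new. The exponent $\epsilon$ locks to $\alpha$ wherever $d_f>\alpha$. Also, for $w$ near $1$ the transition shows the finite exponent $\nu=1/(1-w)$ up to sizes doubly exponential in $1/(1-w)$.

Several questions remain. We have not proved the MHI formula for $\xi$, or $\nu=\infty$, for power-law correlations, and we have not treated hyperuniform disorder. Lemma 2 uses $\zeta>\frac12$. The upper bound in Theorem 2(b) needs amplitudes that vary slowly from the first octave. We expect the last two restrictions to be technical.

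## Appendix A: Proof of Lemma 1

An absorbing interval of $X$ begins and ends in $X$, so every interval is a closed set. The closure of an infinite set is the increasing union of the closures of its finite parts.

(a) Let $U$ be the set of sites that have been in a T-block so far. The two outer I-blocks have $d=\infty$. We claim that at every stage:

- $U\subset{\rm cl}(A)$;
- T-blocks have $S_U=\zeta l^T$, and finite I-blocks have $S_U=-\zeta d$;
- every end segment of an I-block has $-\zeta d\le S_U<0$;
- every $U$-absorbing interval inside an I-block lies in $U$.

These hold initially. In a move $TIT\to T$, both T-blocks have length at least $d$. Their union with the I-block is therefore absorbing, and the claims persist.

In a move $ITI\to I$, the score falls by $\zeta d_1$, rises by $\zeta l^T<\zeta\min(d_1,d_2)$, and falls by $\zeta d_2$. This preserves the second and third claims. An interval crossing an inner boundary has an end segment of negative score, so the fourth claim persists too.

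Eventually one I-block remains, so $U$ is closed and equals ${\rm cl}(A)$. Each absorbing interval that was added lies in one final component and involves only sites of that component. The components are therefore spanned.

(b) Let $J=[a,b]$ be spanned, and discard the seeds outside $J$. Let $J'=(a',b]$ with $a'\ge a$, and $W={\rm cl}(A\cap J')$. Suppose $S_W(J')<0$.

Let $y$ be the last maximizer of $S_W((a',y])$ on $[a',b]$. Then $y<b$, and $S_W((y,y'])<0$ for all $y<y'\le b$. Consider $X=[a,y]\cup W$. No $X$-absorbing interval contains both $y$ and $y+1$, and those to the right of $y$ lie in $W$. So $X$ is closed, contains $A$, and omits $y+1$. This is a contradiction. Initial segments are symmetric.

(c) The field is ergodic because $\Gamma(r)\to0$. If $\rho>\theta$, the partial sums of the score of ${\rm cl}(A)$ tend to $\pm\infty$ at $\pm\infty$. Any site then lies between a point below all later values and a point above all earlier values. The interval between these points is absorbing, so $\rho=1$.

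If $\rho\le\theta$, the ergodic theorem excludes infinite components. Finally, $\rho$ is a supremum of continuous nonincreasing functions. It is therefore right-continuous, and $\{\rho>\theta\}$ is open. ∎

## Appendix B: Estimates on the front

Let $\chi=\psi_k-\psi_j$, with $j<k\le\infty$. By (1), $E[\chi(i)-\chi(i')]^2\le4\sigma_j^2|i-i'|2^{-j}$. Sudakov–Fernique comparison with Brownian motion, followed by Gaussian concentration [15], gives on $|i|\le t2^j$
$$E\max(\pm\chi)\le3\sqrt t\,\sigma_j,\qquad Ee^{\lambda\max(\pm\chi)}\le e^{3\sqrt t\lambda\sigma_j+\lambda^2{\rm Var}\chi(0)/2}.\tag{B1}$$
In particular, for fixed $t$, $\max|\chi|\le Y\omega_j$ with probability close to one when $Y$ is large.

For a field $\psi_j$ with $j\le i$, the indicators of $U_i$ are independent at distances of at least $3\cdot2^i$. Hence
$${\rm Var}(\text{density of }U_i\text{ in }n\text{ consecutive sites})\le2^{i+1}/n.\tag{B2}$$

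### 1. Proof of Lemma 2

Choose $\beta>0$ with $(1-\beta)(\frac12-2\beta)\ge\theta_1$. We first show that, for a large enough $m$,
$$P_{\psi_k,b_k}\big(0\text{ lies in a spanned interval with length in }[2^k,2^{k+m}]\big)\ge1-\beta.\tag{B3}$$

Take a box $B$ of length $2^{k+m-1}$ centered at the origin. The partial sums of $S_{U_k}$ have mean slope $\mu=\theta_1-\theta>0$ and steps bounded by one. Apply (B2) and Chebyshev's inequality at points spaced by about $\mu|B|/40$. For large $m$, with probability at least $1-\beta$, the sums stay within $\mu|B|/10$ of their mean throughout $B$.

Their minimum then lies in the first fifth of $B$, and their maximum in the last fifth. The interval between them is $U_k$-absorbing. It lies in the closure of the seeds within distance $2^k$ of $B$, so Lemma 1(a) gives (B3).

(a) Let $n\ge m$ and $\chi=\psi_{j+n}-\psi_j$. The standard deviation of $\chi(0)$ is at least $\sqrt n\,\sigma_{j+n}$. So $\chi(0)\ge\beta\sqrt n\,\sigma_{j+n}$ with probability at least $\frac12-\beta$.

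By (B1) and Markov's inequality, $\chi\ge\chi(0)-Y\sigma_j$ on $|i|\le2^{j+m}$ except with probability $\beta$. Here $Y$ depends only on $\zeta$. Independence, (B3) and the choice of $\beta$ give
$$b_{j+n}\ge b_j+\beta\sqrt n\,\sigma_{j+n}-Y\sigma_j .$$

Choose $n_0\ge m$ with $\beta\sqrt{n_0}\ge Y+1$. Divide $(j,k]$ into strides with lengths in $[n_0,2n_0)$ and right endpoints $j_1,j_2,\dots$. The terms containing $Y$ telescope, so $b_k-b_j\ge\sum_t\sigma_{j_t}-Y\sigma_j$. Monotonicity of $\sigma$ gives (a), with $c_0=1/(2n_0)$.

(b) By (B1), $\rho_{2^k}(h)\le r_k(h-C\omega_k)+\frac12-\theta_1$. By (B1) and (B3), $\rho_{2^{k+m}}(b_k-C\omega_k)\ge(1-\beta)^2\ge\frac12$. These are the two inequalities.

(c) Let $\chi=\phi-\psi_k$, and let $Z=(\phi-\psi_{k+m+1})(0)/\sqrt{V_{k+m+1}}$. By (1), ${\rm Cov}(\chi(i),Z)\ge\frac12\sqrt{V_{k+m+1}}$ throughout the box.

The residual $\chi'=\chi-{\rm Cov}(\chi,Z)Z$ is independent of $Z$. Jensen's inequality gives $E\max(-\chi')\le E\max(-\chi)$, and its variance is at most $V_k$. Thus $\chi'\ge-C\omega_k$ on the box with probability at least $\frac12$. This proves the first claim, and (B3) gives the second. ∎

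### 2. Proof of Lemma 5

Use the single field $\psi_k$ at level $h'=b_{k+n}+Y\sigma_k$, and let $\tilde\rho_j$ be the density of $U_j$. If $Y$ is large, depending on $n$, then $\tilde\rho_{k+n}<\frac12$. Otherwise (B1) would give $r_{k+n}\ge\theta_1$ at a level above $b_{k+n}$.

On $E_j$, one of eight dyadic boxes of length $2^{j-2}$ lies in $U_j$. Then either $U_{j-t}$ fills three quarters of that box, or $U_j\setminus U_{j-t}$ fills one quarter. For $j\ge k+t$, Eq. (B2) and Markov's inequality give
$$P_{\psi_k,h'}(E_j)\le C2^{-t}+32(\tilde\rho_j-\tilde\rho_{j-t}).$$
Take $t=\lceil\log_2n\rceil+2$, and bound the first $t$ terms by one. The sum over $k<j\le k+n$ is then at most $C\log n$.

Finally, by (B1), raising $h'$ by a large multiple of $\sigma_k$ lets us replace $\psi_k$ by $\psi_j$ with an error of at most $1/n$ per term. ∎

## Appendix C: Estimates on the barrier

### 1. Proof of Lemma 3

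Put $f_j=2^{-\ell_j}$, $D_{jk}=\sum_{j<l\le k}s_l$, and $M_{jk}=\max_{|i|<2^j}(\psi_k-\psi_j)(i)$.

*Effect of later octaves.* We have $u_k\ge u_j+vD_{jk}$ and $\lambda_j^2\sum_{j<l\le k}\sigma_l^2\le v\lambda_jD_{jk}$. So (B1) gives
$$G_{jk}(h):=Ee^{-\lambda_j(h-M_{jk}-u_j)}\le e^3\kappa_{jk}e^{-\lambda_j(h-u_k)},\qquad\kappa_{jk}=e^{-v^2D_{jk}/2s_j}.$$
By (4), valid for $j>k_0$, and by Markov's inequality, valid also for $j=k_0$,
$$P_{\psi_k,h}(E_j)\le f_j+G_{jk}(h),\qquad P(M_{jk}>h-u_j-zs_j)\le e^{vz}G_{jk}(h).\tag{C1}$$

Slowness gives $D_{jk}/s_j\ge\frac13\min(k-j,N\ell_j)$. For large $N$, therefore,
$$\kappa_{jk}\le e^{-v^2(k-j)/6}+f_j,\qquad\sum_jf_j\le2/N.\tag{C2}$$
Call $j$ *recent* if $k-\lceil\ell_k\rceil\le j\le k$. For such $j$, Eq. (2) gives $\ell_j\ge\frac23\ell_k$ and $\lambda_j\ge\frac34\lambda_{k+3}$.

*Part (a).* The set $U_k$ consists of $U_{k_0}$ and the contributions of the scales $k_0<j\le k$. Thus
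$$r_k(h)\le\theta-4\gamma+\sum_{k_0\le j\le k}\big(f_j+G_{jk}(h)\big).$$
Take $h=u_k+zs_k$. By (C2), the $G_{jk}$ with $j$ recent sum to at most $Ce^{-3vz/4}$. All the other terms have a total that vanishes as $N\to\infty$, uniformly in $k$. This proves (a), with $z$ independent of $N$.

*Squaring.* Let $q_k(h)$ be the probability, for $(\psi_k,h)$, that a box $B$ of length $2^k$ has $|{\rm cl}(A\cap B)|\ge(\theta-\gamma)|B|$. Place such boxes on a grid of spacing $\lceil\gamma2^k\rceil$.

On $E_{k+3}$, each end of the spanned interval has an end segment filling a fraction at least $1-\gamma$ of a grid box. By Lemma 1(b), both boxes are dense in the above sense. They are more than $2^k$ apart, so they are independent under $\psi_k$. There are at most $(8/\gamma+2)^2$ pairs. With $M'=\max_{|i|<2^{k+3}}(\psi_{k+3}-\psi_k)(i)$, this gives
$$\pi_{k+3}(h)\le C\,E\,q_k(h-M')^2.\tag{C3}$$

Since ${\rm cl}(A\cap B)\subset U_k$, Markov's inequality gives, for any $i\le k$ and any level $h^*$,
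$$q_k(h)\le P_{\psi_i,h^*}\big(|U_i\cap B|\ge(\theta-2\gamma)|B|\big)+\frac1\gamma\Big[P(M_{ik}>h-h^*)+\sum_{i<j\le k}P_{\psi_k,h}(E_j)\Big].\tag{C4}$$

*Part (b).* Let $k\ge k_0+2\ell_{k_0}$, so that $i=k-\lceil\ell_k\rceil\ge k_0$. Take $h^*=u_i+zs_i$ and $\lambda=\lambda_{k+3}$. Part (a) and (B2) bound the first term of (C4) by $C2^{-\ell_k}$. Equations (C1) and (C2) then give
$$q_k(h)\le C\ell_k2^{-2\ell_k/3}+Ce^{-\frac34\lambda(h-u_k)}.$$
This holds for all $h$, being trivial for $h<u_k$.

Insert this in (C3). The moment $Ee^{3\lambda M'/2}$ is bounded by (B1). For large $N$ we obtain, with $C_1\ge1$,
$$\pi_{k+3}(h)\le f_{k+3}+C_1e^{-\frac32\lambda(h-u_k)}.$$
So (4) holds at scale $k+3$ with barrier value $u_k+\lambda^{-1}\log C_1$. This is the first claim.

If $\pi_{k+3}(h')\le C_1^{-2}$, then for $h\ge h'$,
$$\pi_{k+3}(h)-f_{k+3}\le(C_1^{-2})^{1/3}\big(C_1e^{-\frac32\lambda(h-u_k)}\big)^{2/3}=e^{-\lambda(h-u_k)}.$$
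So (4) holds with barrier value $\max(h',u_k)$. This is the second claim.

*Part (c).* Part (b) makes $u_\infty$ finite. For $h>u_\infty$, part (a) gives
$$\rho_{2^j}(h)=\lim_kP_{\psi_k,h}(0\in U_j)\le\theta-3\gamma .$$
Let $j\to\infty$ and use right-continuity. The bound on $E_j$ follows from (C1) and (C2) as $k\to\infty$. ∎

### 2. Proof of Lemma 4

The bound on the gauge follows from the tangent to $2\log_2$ at $8N$. The other conditions in (2) hold by construction.

Since $e^{-1/(N\ell_k)}\le(\ell_k/\ell_{k+1})^2$ and $\sigma_{k+1}\le s_k$, we have
$$s_{k+1}\ell_{k+1}^2\le s_k\ell_k^2+\sigma_{k+1}\ell_{k+1}/N .$$
Iterate this, divide by $\ell_k^2$, and sum using $\sum_{k\ge i}\ell_k^{-2}\le3N/\ell_i$. ∎

### 3. Proof of Lemma 6

We choose a window length $n$ first and $N$ last. For large $N$, we have $\sigma_{k+n}\ge\sigma_k/2$ within the range considered.

Let $3\ell_0\le k\le K-n$ and $h'=b_{k+n}+Y_n\sigma_k$. By Lemma 5, only $O(\log n)$ scales in $(k,k+n]$ violate the condition $\pi_j(h')\le1/C$ of Lemma 3(b). Hence
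$$u_{k+n}\le\max(u_k,h')+(c_0n/8+C\log n)\sigma_k .$$
Lemma 2(a) gives $b_{k+n}\ge b_k+(c_0n/2-C)\sigma_k$.

Fix $n$ large. The gap $g_k=u_k-b_k$ then satisfies
$$g_{k+n}\le\max\big(g_k-c_0n\sigma_k/4,\ Y'\sigma_k\big),$$
with $Y'=Y'(\zeta)$. For large $N$, slowness gives $Y'\sigma_{k-n}-c_0n\sigma_k/4\le Y'\sigma_k$. Iterating from a scale $k'\in[3\ell_0,4\ell_0]$ with $k'\equiv k \pmod n$ yields
$$g_k\le\max\Big(g_{k'}-\frac{c_0}4\sum_{k'\le i<k}\sigma_i,\ Y'\sigma_{k-n}\Big).\tag{C5}$$

It remains to bound the initial gap. For $j\le4\ell_0$, a union bound over sites gives $\pi_j(h)\le2^{j+1}e^{-\lambda_jh+\lambda_j^2(j+1)\sigma_0^2/2}$. So $u_j\le C(j+1)\sigma_0$. Lemma 2(a) and $b_0>0$ give $b_{k'}\ge-C\sigma_0$. Thus $g_{k'}\le C\ell_0\sigma_0$.

For $k\ge N\ell_0$, the sum in (C5) is at least $(N-5)\ell_0\sigma_0/e$. The first entry of the maximum is therefore negative for large $N$. ∎

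## Appendix D: Upper bound in Theorem 3(b)

### 1. Rapid decay above the critical level

We claim that, for $h_1>h_c$, $\pi_k(h_1)$ decays faster than any power of $2^{-k}$.

Choose $h^*\in(h_c,h_1)$. Comparison with $\phi$ at a slightly lower level gives $\pi_k(h^*)\to0$. It also gives $r_k(h^*)\le\theta-3\gamma$ for some $\gamma>0$ and all large $k$.

Put $y_k=2^{-\alpha k/8}$ and $H_k=h^*+2\sum_{k'\le j<k}y_j$, with $k'$ so large that $H_k\le h_1$. Let $p_k=\pi_k(H_k)$.

Use (C3) and (C4) with $i=k-t\ge\max(k',k/2)$. By a union bound over sites, each noise maximum exceeds $y_k$ with probability at most $n_k=\exp(-c2^{\alpha k/4})$. Hoeffding's inequality for finite-range dependence [16] bounds the first term of (C4) by $e^{-c2^t}$. Thus
$$p_{k+3}\le C\Big(e^{-c2^t}+\sum_{k-t<j\le k}p_j+tn_k\Big)^2+n_k .$$

Fix a large $t_0$, then a large scale $k(t_0)$, and set $k(t+1)=k(t)+t+3$. Induction gives $p_k\le\exp[-(3/2)^t]$ for $k\ge k(t)$. Hence $\pi_k(h_1)\le\exp(-e^{c\sqrt k})$, as claimed.

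It follows that $\sum_jP_{\phi,h}(E_j)$ converges locally uniformly for $h>h_c$. So $x(h)$ is continuous there.

### 2. A deterministic bound on growth

**Lemma 7.** Let $0<x''<x'$ and $d=d_f(x'')$. Let $W$ be a finite set, and consider finitely many intervals $D$, called defects. Suppose every interval $I$ avoiding the defects satisfies $S_W(I)\le2R-\zeta x'|I|$, and lies in $W$ if it is $W$-absorbing. Then every component of ${\rm cl}(W\cup\bigcup D)$ longer than $2R/\zeta x'$ has length $l$ with
$$l^d\le\sum_D(|D|+CR)^d,\qquad C=C(\zeta,x',x'').$$

*Proof.* Enlarge each defect to length at least $R/\beta$, where $(1+2\beta/\zeta)/x'=1/x''$. Join those that touch into clusters.

Extend each cluster into each neighboring gap, up to the last maximum of the partial sums of $S_W$ taken away from the cluster. This adds at most $2R/\zeta x'$ on each side. Join clusters that now touch. Every end segment of a remaining gap then has negative score. By subadditivity, $\sum|K|^d$ over the clusters $K$ is at most the stated bound.

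Suppose the union of $W$ and the clusters is not closed. An offending absorbing interval cannot lie in a gap, so it meets a cluster. It then cannot end in a gap either. It therefore runs from one cluster to another, meeting $K_1,\dots,K_n$ with $n\ge2$.

Let $K_j$ be the longest of these. The parts of the interval on either side of $K_j$ have nonnegative score. Summing over the $n-1$ gaps $G$,
$$0\le\zeta\sum_{i\ne j}|K_i|+\sum_G(2R-\zeta x'|G|).$$
The hull of these clusters thus has length at most $|K_j|+(1+1/x'')\sum_{i\ne j}|K_i|$.

For $0\le t\le1$ we have
$$[1+(1+1/x'')t]^d\le1+t^d .$$
Indeed, equality holds at $t=0$ and $t=1$, and the derivative of the right side minus the left changes sign once, from positive to negative. Adding the clusters one at a time shows that replacing them by their hull does not increase $\sum|K|^d$.

Repeat until the set is closed. Its components are then clusters or runs of $W$ inside gaps. The latter have length at most $2R/\zeta x'$. ∎

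### 3. Counting defects

Fix $h>h_c$ and $x''<x'<x(h)$. Choose $y>0$ with $h-2y>h_c$ and $x(h-2y)>x'$. Let $L=2^j$ be large, and put $k=\lfloor\tau j\rfloor$ with $\tau$ small. Set $R=4^k$.

Let $W$ be the part inside $(-L,L)$ of the set $U_k$ for $(\psi_k,h-y)$. The defects are the following dyadic boxes meeting $(-L,L)$:

1. Boxes of length $R$ in which $U_k$ has density above $\theta-\zeta x'$, or which meet an interval spanned for $(\psi_k,h-y)$ with length in $(2^k,(2+2/\zeta x')R]$.
2. For each $l>k$, boxes of length $2^l$ in which $\sigma_l\phi_l>y/l^2$ somewhere.

Outside the defects $\phi\le\psi_k+y$, so the seeds of $(\phi,h)$ in $(-L,L)$ lie in $W$ or in a defect.

The score hypothesis of Lemma 7 holds because an interval cuts at most two boxes of length $R$. An absorbing interval avoiding the defects then has length at most $2R/\zeta x'$. It therefore lies in a spanned interval of length at most $(2+2/\zeta x')R$. That interval has length at most $2^k$ by item 1, so the absorbing interval lies in $W$. Lemma 7 now shows that $E_j$ implies
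$$\sum_D(|D|+CR)^d\ge(L/2)^d.\tag{D1}$$

A given box of the first kind is a defect with probability smaller than any power of $1/L$. This follows from Hoeffding's inequality, since $r_k(h-y)\le\rho(h-2y)+o(1)$, and from Sec. D.1 applied at level $h-3y/2$. For the second kind the probability is at most $\exp(-2^{\alpha l(1-o(1))})$. In particular, defects with $l\ge j$ occur with total probability at most $\exp(-L^{\alpha-o(1)})$.

Otherwise, at most $j$ families contribute to (D1), and one of them contributes at least $(L/2)^d/j$. A family of the second kind needs $n\ge(L/2^l)^dL^{-2\tau-o(1)}$ defects to do so. The first family needs $n\ge L^{d-2\tau-o(1)}$.

Within a family, boxes separated by a bounded number of box lengths are independent. If a single box is a defect with probability $p$, then $n$ defects occur with probability at most $(4L)^np^{cn}\le p^{cn/2}$. Since $2^{\alpha l}(L/2^l)^d\ge L^{\min(\alpha,d)}$ for $l<j$, we conclude that
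$$P_{\phi,h}(E_j)\le\exp\big(-L^{\min(\alpha,d)-2\tau-o(1)}\big).$$
Sum over dyadic lengths above $L$, then let $\tau\to0$ and $x''\to x(h)$. This completes the proof of Theorem 3(b). ∎
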